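# Sharp Bounds on the Time Delay of Light in the Gravitational Lensing of Black Holes in Dark Matter Halos

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical calculations for four halo models indicate that dark matter enhances the time delay of light lensed by a supermassive black hole. This paper proves the enhancement for every static spherical halo obeying the weak energy condition, and sharpens it to a two-sided bound. Under the null energy condition alone, travel times and delays between images are at least those of the Schwarzschild black hole with the same shadow radius. They are at most those of the Schwarzschild black hole with the same total mass, provided the source and observer lie outside the halo or the strong energy condition holds. The bounds hold at finite distances and for images of every order, and both comparison masses are optimal. The proof uses a mass function that increases from the photon sphere to infinity. The dependence of the delay on halo mass and scale is also established, and closed formulas with controlled errors are given for the NFW, Beta, Burkert and Moore halos.

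## 1 Introduction

Light lensed by a supermassive black hole crosses the dark matter halo of the host galaxy, which contributes to its Shapiro delay [1]. Qiao and Su [2] computed this contribution numerically for the Navarro–Frenk–White (NFW), Beta, Burkert and Moore halos, using the effective metrics of Xu et al. [3]. They found an enhancement that grows with the halo mass and falls with the halo scale. Their analytical expressions cover two of the models and rest on an expansion valid far outside the halo scale.

Bolokhov [4] has since shown that such effective metrics are not sourced by the intended density. Self-consistent geometries are available [5, 6], and their lensing has been studied numerically by Fathi and Gómez [7] and perturbatively by Hassanabadi et al. [8]. Expansions of the time delay are known in the strong and weak deflection limits [9, 10], and galactic Shapiro delays have been computed for particular sources [11]. These works treat particular profiles or particular limits.

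Two kinds of model-independent result are known. The first concerns the sign of the delay, as in the theorems of Gao and Wald [12] and the comparison with flat space discussed by Papallo and Reall [13]. The second concerns the radius $r_c$ of the outermost photon sphere and the shadow radius $b_c$. Following a conjecture of Lü and Lyu [14], Yang and Lü [15] proved

$$r_c\le b_c/\sqrt3\le 3M_{\rm ADM} \tag{1}$$

under the weak and strong energy conditions. The weak condition also gives $b_c\ge3\sqrt3M_H$, where $2M_H$ is the horizon radius [16, 17]; see [18] for related bounds. Igata [19] expressed the logarithmic divergence of the deflection angle through the matter at $r_c$. These results describe the critical ray and its immediate neighbourhood.

The main result of this work is a comparison for all rays that turn outside the photon sphere. Put $M_{\rm sh}=b_c/(3\sqrt3)$, and let a mass subscript denote the Schwarzschild spacetime of that mass. Under the hypotheses of Theorem 4, the delay between two images satisfies

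$$\Delta t_{M_H}\le\Delta t_{M_{\rm sh}}\le\Delta t\le\Delta t_{M_{\rm ADM}} . \tag{2}$$

To my knowledge this comparison is new, as is its counterpart for the deflection angle. The argument also proves (1) under the null energy condition alone. The closest earlier work is [15], whose mass function is the starting point of the construction used here.

Section 2 describes the spacetimes and Section 3 defines the time delays. Section 4 states and discusses the results, and Section 5 summarizes them. The longer proofs are in Appendices A and B. Units are $G=c=1$.

## 2 The Spacetime Metric of Black Holes in Dark Matter Halos

Consider the metric

$$ds^2=-A(r)\,dt^2+\frac{dr^2}{n(r)^2}+r^2d\Omega^2,\qquad n^2=1-\frac{2m(r)}r,\qquad q\equiv\frac{rA'}{2A}. \tag{3}$$

The functions $A\in C^2$ and $n\in C^1$ are positive for $r>2M_H$ and vanish at the horizon. At infinity $A,n\to1$ and $q\to0$. The total mass may diverge, as it does for the four profiles below. Whenever $M_{\rm ADM}$ appears, it is assumed that $m\to M_{\rm ADM}<\infty$ and $r^3p_r\to0$.

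For density $\rho$ and radial and tangential pressures $p_r,p_t$, the Einstein equations are

$$m'=4\pi r^2\rho,\qquad q=\frac{m+4\pi r^3p_r}{r-2m},\qquad rp_r'=2(p_t-p_r)-(\rho+p_r)q. \tag{4}$$

The null energy condition (NEC) is $\rho+p_r\ge0$ and $\rho+p_t\ge0$. The weak condition (WEC) adds $\rho\ge0$. The strong condition (SEC) adds $\rho+p_r+2p_t\ge0$ to the NEC.

A phenomenological halo is specified by a nondecreasing $C^1$ mass profile $M_{\rm DM}(r)\ge0$. Define

$$U(r)=\int_r^\infty\frac{M_{\rm DM}(r')}{r'^2}\,dr',\qquad \epsilon=U(0).$$

Then $M_{\rm DM}/r\le U\le\epsilon$. For $\epsilon<1/12$, two metrics are associated with the profile and a black hole of mass parameter $M$.

**Type I, the effective metric of [2, 3].** Here $A=n^2=f-2M/r$ with $f=e^{-2U}$, so that

$$q=\frac{M_{\rm DM}+M/f}{r-2M/f}. \tag{5}$$

Equation (4) gives $\rho+p_r=0$ and

$$8\pi r^2\rho=1-f-\frac{2fM_{\rm DM}}r,\qquad 8\pi r^2p_t=fM_{\rm DM}'+\frac{2fM_{\rm DM}^2}{r^2}.$$

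Since $1-f\ge2Uf$, the WEC holds.

**Type II, the Einstein cluster [5, 6].** Here $p_r=0$ and $m=M+\chi M_{\rm DM}$. The fixed smooth cutoff $\chi$ is nondecreasing, vanishes for $r\le4M$ and equals one for $r\ge8M$. Then $q=m/(r-2m)$ and $p_t=\rho q/2$. The WEC and SEC hold, and the density is exactly the prescribed one for $r\ge8M$.

Write $x=r/r_{\rm halo}$, $k=\rho_0r_{\rm halo}^3$ and $M_{\rm DM}=4\pi k\,\mathfrak m(x)$. The four standard profiles are as follows.

| Model | Density$/\rho_0$ | $\mathfrak m(x)$ |
|---|---|---|
| NFW | $x^{-1}(1+x)^{-2}$ | $\ln(1+x)-x/(1+x)$ |
| Beta | $(1+x^2)^{-3/2}$ | $\sinh^{-1}x-x/\sqrt{1+x^2}$ |
| Burkert | $(1+x)^{-1}(1+x^2)^{-1}$ | $\frac12\ln(1+x)+\frac14\ln(1+x^2)-\frac12\arctan x$ |
| Moore | $x^{-3/2}(1+x^{3/2})^{-1}$ | $\frac23\ln(1+x^{3/2})$ |

The Burkert and Moore functions $f$ used in [2] differ from $e^{-2U}$ by constant factors. With the present normalization, $A\to1$ for all four models and no outer cutoff is needed.

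## 3 Theoretical Framework: Time Delay of Light

Define

$$h=\frac r{\sqrt A},\qquad W=n(1-q)=\frac{nrh'}h .$$

Since $h$ diverges at the horizon and $W\to1$ at infinity, $W$ has a largest zero $r_c$. This is the outermost photon sphere, and $b_c=h(r_c)$. All rays considered stay in $r>r_c$, where $W>0$ and $h$ increases.

A ray with impact parameter $b>b_c$ turns at the radius $r_0$ with $h(r_0)=b$. The angle swept and the time elapsed between $r_0$ and $R$ are

$$\Theta(b,R)=\int_{r_0}^R\frac{b\,dr}{nr\sqrt{h^2-b^2}}=\int_b^{h(R)}\frac{b\,dh}{hW\sqrt{h^2-b^2}},\qquad t(b,R)=\int_{r_0}^R\frac{h^2\,dr}{nr\sqrt{h^2-b^2}}. \tag{6}$$

Set $\Theta=0$ when $R\le r_0$. For a source at $r_S$ and an observer at $r_O$, the delay studied in [2] is

$$\Delta T=\sum_{R=r_S,r_O}\Big[t(b,R)-\sqrt{R^2-r_0^2}\Big]. \tag{7}$$

The quantity measured in lensing is the delay between images. It can be treated by the Legendre transform familiar from seismic travel times [20]. Put $\Phi(b)=\Theta(b,r_S)+\Theta(b,r_O)$. Writing $h^2=b^2+(h^2-b^2)$ in (6) and exchanging integrations gives

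$$t(b,R)=b\,\Theta(b,R)+\int_b^\infty\Theta(b',R)\,db' .$$

A ray of total angle $\phi$ is therefore a critical point of

$$F_\phi(b)=b\phi+\int_b^\infty\Phi(b')\,db',$$

and its travel time is the critical value.

Let $h_<=\min\{h(r_S),h(r_O)\}$ and $\phi_*=\max_{b\ge h_<}\Phi(b)$. Throughout, $\phi>\phi_*$ is assumed in each spacetime being compared, which ensures that the ray has a turning point. The threshold vanishes when $r_S=r_O$ and is below $\pi/2$ in flat space, whereas lensed images have $\phi$ near $\pi$ or larger.

The substitution $h=b/\sin\psi$ shows that $\Phi$ is continuous. By Fatou's lemma it diverges as $b\downarrow b_c$, because $h^2-b_c^2=O((r-r_c)^2)$. Thus $F_\phi'=\phi-\Phi$ is negative near $b_c$ and positive for $b\ge h_<$. The earliest ray of total angle $\phi$ therefore exists, and its travel time is

$$T(\phi)=\min_{b>b_c}F_\phi(b).$$

As a minimum of affine functions, $T$ is concave. Its derivative, where it exists, is the minimizing impact parameter $b(\phi)$. Hence

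$$\Delta t\equiv T(\phi_2)-T(\phi_1)=\int_{\phi_1}^{\phi_2}b(\phi)\,d\phi,\qquad \phi_1<\phi_2. \tag{8}$$

If the source and observer subtend an angle $\gamma$ at the centre, the images have $\phi=\gamma,\ 2\pi-\gamma,\ 2\pi+\gamma,\dots$. Times refer to a clock at infinity. The static observer's own clock records $\sqrt{A(r_O)}\,\Delta t$.

For a Schwarzschild black hole of mass $K$ and $b>3\sqrt3K$, define $\zeta\in(0,1/3)$ by $\zeta\sqrt{1-2\zeta}=K/b$. The turning radius is $\hat r=b\sqrt{1-2\zeta}$, and for $R>\hat r$

$$\Theta_K(b,R)=\int_{\hat r/R}^1\frac{dy}{\sqrt{1-y^2-2\zeta(1-y^3)}}. \tag{9}$$

Since $\zeta$ increases with $K/b$, this angle increases strictly with $K$ and decreases strictly with $b$ wherever it is positive. Set $\Theta_K=\infty$ for $b\le3\sqrt3K$.

**Lemma 1.** *Suppose that $b_{c,1}\le b_{c,2}$, that $\Phi_1\le\Phi_2$ for $b>b_{c,2}$, and that one of the two spacetimes is Schwarzschild. Then $T_2-T_1$ is nonnegative and nondecreasing in $\phi$.*

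*Proof.* The inequality $F_{\phi,1}\le F_{\phi,2}$ gives $T_1\le T_2$. Let $b_1,b_2$ be minimizers. If the first spacetime is Schwarzschild, then $\Phi_1(b_2)\le\phi=\Phi_1(b_1)$, so $b_1\le b_2$. If the second is, then either $b_1\le b_{c,2}<b_2$ or $\Phi_2(b_1)\ge\phi=\Phi_2(b_2)$, and again $b_1\le b_2$. Now use (8). ∎

## 4 Results and Discussions

### 4.1 Time Delay in Galactic Halos (Dependence on Mass, Scale and Profile)

**Theorem 1.** *Let two metrics satisfy $n_2\le n_1$ and $q_2\ge q_1$ for $r>r_{c,2}$, and fix $r_S,r_O$.*

*(a) At equal closest approach, $\Delta T_2\ge\Delta T_1$.*

*(b) If the first metric is Schwarzschild, the same holds at equal impact parameter, whenever both rays exist.*

*(c) If $\Phi_1$ is strictly decreasing where positive, as it is for Schwarzschild, then*
$$\sqrt{A_2(r_O)}\,\Delta t_2\ge\sqrt{A_1(r_O)}\,\Delta t_1 .$$

By (4), the theorem compares any black hole with $\rho,p_r\ge0$ to the Schwarzschild black hole of mass $M_H$. By (4) and (5), it also compares two halos of the same type and the same $M$ whenever $M_{{\rm DM},2}\ge M_{{\rm DM},1}$.

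The mass $4\pi k\,\mathfrak m(r/r_{\rm halo})$ increases with $k$ and decreases with $r_{\rm halo}$. At fixed closest approach, the two trends found in [2] therefore hold for every profile and to all orders.

The models can also be ranked. The densities show that $\mathfrak m_{\rm Burkert}\le\mathfrak m_{\rm Beta}$ and $\mathfrak m_{\rm NFW}\le\mathfrak m_{\rm Moore}$. With $u=x/\sqrt{1+x^2}$,

$$\mathfrak m_{\rm Beta}=\tfrac12\ln(1+x^2)+\ln(1+u)-u\le\tfrac12\ln(1+x^2)\le\tfrac23\ln(1+x^{3/2}).$$

At equal $M,k,r_{\rm halo},r_0$, it follows that

$$\Delta T_{\rm Burkert}\le\Delta T_{\rm Beta}\le\Delta T_{\rm Moore},\qquad\Delta T_{\rm NFW}\le\Delta T_{\rm Moore} \tag{10}$$

for all source and observer distances.

Reference [2] reports that Beta overtakes Moore at about 35–40 kpc. By (10), the ranking does not reverse when both metrics are normalized at infinity. In [2] the Moore metric is instead normalized at 100 kpc, which removes from its delay a term proportional to the path length.

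The size of the enhancement is determined by two functions of the profile:

$$P(x)=x\int_x^\infty\frac{\mathfrak m(u)}{u^2}\,du,\qquad J(x)=\int_0^x\frac{\mathfrak m(u)}u\,du .$$

**Theorem 2.** *There are numerical constants $\epsilon_0,C>0$, independent of the profile, with the following property. For $\epsilon\le\epsilon_0$ and equal closest approach $r_0\ge4M$,*

$$\Big|\Delta T-\Delta T_M-D(r_S)-D(r_O)\Big|\le C\epsilon\sum_{R=r_S,r_O}\Big[D(R)+r_0+M\ln\frac R{r_0}\Big], \tag{11}$$

*where, with $P$ and $J$ evaluated at $R/r_{\rm halo}$,*

$$D=4\pi k\,(2P+2J)\quad\text{(type I)},\qquad D=4\pi k\,(P+2J)\quad\text{(type II)}. \tag{12}$$

The black hole term $\Delta T_M$ is kept exact, so the theorem includes strongly deflected rays. Put $\xi=\sinh^{-1}x$ and $\mathrm{Ti}_2(x)=\int_0^xu^{-1}\arctan u\,du$, and let $\mathrm{Li}_2$ be the dilogarithm. Then

$$
\begin{aligned}
P_{\rm NFW}&=\ln(1+x),\\
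J_{\rm NFW}&=-\mathrm{Li}_2(-x)-\ln(1+x),\\[3pt]
P_{\rm Beta}&=\xi,\\
J_{\rm Beta}&=\tfrac12\xi^2-\xi+\xi\ln(1-e^{-2\xi})-\tfrac12\mathrm{Li}_2(e^{-2\xi})+\tfrac{\pi^2}{12},\\[3pt]
P_{\rm Burkert}&=\tfrac{\pi x}4+\tfrac{1+x}2\big[\ln(1+x)-\arctan x\big]+\tfrac{1-x}4\ln(1+x^2),\\
J_{\rm Burkert}&=-\tfrac12\mathrm{Li}_2(-x)-\tfrac18\mathrm{Li}_2(-x^2)-\tfrac12\mathrm{Ti}_2(x),\\[3pt]
P_{\rm Moore}&=\tfrac23\ln(1+x^{3/2})+x\Big[\tfrac\pi{\sqrt3}-\tfrac2{\sqrt3}\arctan\tfrac{2\sqrt x-1}{\sqrt3}-\tfrac13\ln\tfrac{(1+\sqrt x)^2}{1-\sqrt x+x}\Big],\\
J_{\rm Moore}&=-\tfrac49\mathrm{Li}_2(-x^{3/2}).
\end{aligned}
$$

These can be checked from $(P/x)'=-\mathfrak m/x^2$ and $J'=\mathfrak m/x$, with $P/x\to0$ at infinity and $J(0)=0$. At $R=r_{\rm halo}$ they give the following values of $D/(4\pi k)$.

| | NFW | Beta | Burkert | Moore |
|---|---|---|---|---|
| Type I | 1.645 | 1.910 | 1.498 | 3.149 |
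| Type II | 0.952 | 1.029 | 0.805 | 1.940 |

At this distance, the effective metric gives a halo term 1.6 to 1.9 times that of the self-consistent metric.

For the galactic parameters of [2], namely $k=10M$, $R\sim r_{\rm halo}=10^{10}M$ and $r_0\approx10^5M$, one has $\epsilon\sim10^{-8}$. The relative error in the halo term is then of order $r_0/r_{\rm halo}=10^{-5}$. This also quantifies the nearly linear dependence on $k$ seen there.

### 4.2 Time Delay in Arbitrary Halos (Weak and Strong Gravitational Fields)

The remaining results assume no profile, equation of state or small parameter. On $r\ge r_c$ define

$$a=\min\Big\{n,\ \frac{W+\sqrt{W^2+3}}3\Big\},\qquad z=\frac{1-aW}3,\qquad\mu=h\,z\sqrt{1-2z}. \tag{13}$$

In the Schwarzschild spacetime of mass $K$, one has $a=n$, $z=K/r$ and $\mu=K$. Also put

$$M_+(R)=\max\Big\{\mu(R),\ \frac R2\big[1-A(R)\big]\Big\}.$$

**Theorem 3.** *Assume the NEC for $r>r_c$. Then $\mu$ is nondecreasing and $\mu(r_c)=M_{\rm sh}$. If the total mass is finite, $\mu\to M_{\rm ADM}$. For $b>b_c$ and $r_c<R<\infty$:*

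*(a) $\Theta(b,R)\ge\Theta_{\mu(r_0)}(b,R)\ge\Theta_{M_{\rm sh}}(b,R)$. If $\Theta=\Theta_{M_{\rm sh}}>0$ for a single pair $(b,R)$, then the region $r>r_c$ is vacuum.*

*(b) $\Theta(b,R)\le\Theta_K(b,R)$ whenever $M_+(R)\le K<R/3$.*

*(c) The inequalities (1) hold, and the deflection angle $\alpha=2\Theta(b,\infty)-\pi$ satisfies*

$$\alpha_{M_{\rm sh}}(b)\le\alpha(b)\le\alpha_{M_{\rm ADM}}(b). \tag{14}$$

The main result follows.

**Theorem 4.** *Assume the NEC for $r>r_c$, and let $r_S,r_O$ lie outside the photon spheres of the spacetimes being compared.*

*(a) The function $T-T_{M_{\rm sh}}$ is nonnegative and nondecreasing in $\phi$. It is positive and strictly increasing unless the region $r>r_c$ is vacuum.*

*(b) The function $T_K-T$ is nonnegative and nondecreasing for $K\ge\max\{M_+(r_S),M_+(r_O)\}$. One may take $K=M_{\rm ADM}$ if any one of the following holds:*

- *the source and observer lie outside the matter;*
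- *the SEC holds for $r>r_c$;*
- *$A=n^2$ and $\rho\ge0$.*

*(c) If the WEC holds outside the horizon, then $T_{M_{\rm sh}}-T_{M_H}$ is nonnegative and nondecreasing.*

*Proof.* The inequalities in (a) and (b) follow from Theorem 3 and Lemma 1. If the region $r>r_c$ is not vacuum, then $\Phi>\Phi_{M_{\rm sh}}$ wherever $\Phi>0$. Both steps in the proof of Lemma 1 are then strict.

Since $\mu\le M_{\rm ADM}$, the choice $K=M_{\rm ADM}$ requires only $A\ge1-2M_{\rm ADM}/r$ at the two endpoints. This is immediate in the first and third cases. For the second, note that

$$\big(\ln(A/n^2)\big)'=8\pi r(\rho+p_r)/n^2\ge0,$$

so $A\le n^2$. By (4), the Komar mass $\mathcal K=r^2n(\sqrt A)'$ obeys

$$\mathcal K'=4\pi r^2\frac{\sqrt A}n(\rho+p_r+2p_t)\ge0,$$

and it tends to $M_{\rm ADM}>0$. Hence $A'=2(\sqrt A/n)\mathcal K/r^2\le2M_{\rm ADM}/r^2$. Integration to infinity gives the required bound, which also appears in [15].

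For (c), the WEC gives $A\le n^2\le1-2M_H/r$. Thus $h\ge3\sqrt3M_H$, which is the known bound $M_{\rm sh}\ge M_H$ [16, 17]. Apply (9) and Lemma 1. ∎

Taking differences at two values of $\phi$ gives (2). Parts (a) and (c), and part (b) with $M_+$, also apply to halos of infinite mass. They include all the metrics of Section 2.

**Optimality.** Neither comparison mass can be improved, in any admissible spacetime.

- Let $K>M_{\rm sh}$. As $\phi\to\infty$, one has $b(\phi)\to b_c<3\sqrt3K$. By (8), $T<T_K$ for large $\phi$.
- Let $K<M_{\rm ADM}$. Choose $r_1>3K$ with $\mu(r_1)>K$, and take $r_S=r_O>r_1$. For small $\phi$ the minimizing ray turns outside $r_1$. Theorem 3(a) then gives $T(\phi)=F_\phi(b)>F_{\phi,K}(b)\ge T_K(\phi)$.

**Interpretation.** A shadow measurement already includes part of the effect of the halo. Theorem 4(a) says that the delay is enhanced even relative to a vacuum black hole fitted to that shadow. For known source and observer positions, the Schwarzschild mass inferred from any delay $\Delta t$ is at least the mass inferred from the shadow. No static spherical matter distribution obeying the NEC can produce a smaller value in general relativity.

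## 5 Summary

Every static spherical halo obeying the weak energy condition enhances the time delay of light. Under the conditions of Theorem 4, travel times and delays between images lie between those of two Schwarzschild black holes, one with the same shadow and one with the same total mass. The corresponding bounds on the deflection angle and the shadow radius need only the null energy condition.

For phenomenological halos, the delay at fixed closest approach is monotone in the mass and scale parameters. Its halo term is given by (12), and the Moore model has the largest delay of the four at every distance.

The results concern rays that remain outside the outermost photon sphere. If several rays sweep the same angle, $T$ refers to the earliest. Rotating and nonspherical systems are not covered.

## Appendix A: Analytical Results on the Time Delay

Put $\ell(r_0,r)=\ln[h(r)/h(r_0)]=\int_{r_0}^r(1-q)\,dr'/r'$. Equation (6) becomes

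$$dt=\frac{dr}{n\sqrt A\sqrt{1-e^{-2\ell}}},\qquad d\Theta=\frac{dr}{nr\sqrt{e^{2\ell}-1}},\qquad\ln A=-2\int_r^\infty q\,\frac{dr'}{r'}. \tag{A1}$$

In the Schwarzschild case, with $y=r_0/r$ and $\zeta=M/r_0$,

$$dt_M=\frac{g\,dr}{\sqrt{1-y^2}},\qquad g=\frac1{1-2\zeta y}\Big[1-\frac{2\zeta y^2}{(1-2\zeta)(1+y)}\Big]^{-1/2}. \tag{A2}$$

### Proof of Theorem 1

(a) For $r>r_{c,2}$ one has $q_1\le q_2<1$. At equal $r_0$, it follows that $0\le\ell_2\le\ell_1$ and $A_2\le A_1$. Both differentials in (A1) are therefore at least as large in the second metric.

(b) Since $h_2\ge h_1$, equal impact parameters give $r_{0,2}\le r_{0,1}$. By (a), it suffices to show that $\Delta T_M$ decreases with $r_0$. Each leg contributes

$$\int_{r_0/R}^1\frac{r_0(g-1)}{y^2\sqrt{1-y^2}}\,dy .$$

For $\zeta<1/3$, the function $g-1$ is a power series in $\zeta$ with nonnegative coefficients and no constant term. Thus $r_0(g-1)$ is nonincreasing in $r_0$. The range of integration also shrinks as $r_0$ grows.

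(c) Regard $\Phi_i$ as a function of the turning radius, and take rays of equal angle $\phi$. Then

$$\Phi_1(r_{0,2})\le\Phi_2(r_{0,2})=\phi=\Phi_1(r_{0,1}),$$

so $r_{0,2}\ge r_{0,1}$. Hence $\ell_2(r_{0,2},r_O)\le\ell_1(r_{0,1},r_O)$. Since $\sqrt{A(r_O)}\,b=r_Oe^{-\ell(r_0,r_O)}$, the claim follows from (8). ∎

### Proof of Theorem 2

All implied constants below are absolute for $r\ge r_0\ge4M$ and small $\epsilon$. For types I and II respectively,

$$q-q_M=\frac{M_{\rm DM}}{r-2M/f}+\frac{Mr(1/f-1)}{(r-2M/f)(r-2M)},\qquad q-q_M=\frac{r\chi M_{\rm DM}}{(r-2m)(r-2M)} .$$

In both cases

$$0\le q-q_M=\frac{M_{\rm DM}}r+O\Big(\epsilon\,\frac{M_{\rm DM}+M}r\Big). \tag{A3}$$

The cutoff is absorbed in the error because $M_{\rm DM}/r\le8\epsilon M/r$ for $r\le8M$.

By (A1), $dt=e^{X+Y+Z}dt_M$, where

$$X=\tfrac12\ln\frac{A_M}A,\qquad Y=\ln\frac{n_M}n,\qquad Z=\int_\ell^{\ell_M}\frac{du}{e^{2u}-1}.$$

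Integrating (A3) gives $X=U+O(\epsilon U+\epsilon M/r)$. For type I, $Y=X$. For type II,

$$Y=-\tfrac12\ln\Big(1-\frac{2\chi M_{\rm DM}}{r-2M}\Big)=\frac{M_{\rm DM}}r+O\Big(\epsilon U+\frac{\epsilon M}r\Big).$$

Since $1-q_M\ge1/2$, equation (A3) gives $0\le\ell_M-\ell=O(\epsilon\ell_M)$. Choose $\epsilon_0$ so that $\ell\ge\frac56\ell_M$. The estimates $\ell/(e^{2\ell}-1)=O(e^{-3\ell/2})$ and $e^{-\ell_M}\le\sqrt2\,r_0/r$ then give

$$Z=O\big(\epsilon\,(r_0/r)^{5/4}\big),\qquad\int_{r_0}^RZ\,dr=O(\epsilon r_0).$$

In particular, $X+Y+Z$ is nonnegative and $O(\epsilon)$, uniformly up to the turning point.

In (A2), $1\le g=1+O(M/r)$. Hence $dt_M\ge dr$ and

$$\int_{r_0}^R(dt_M-dr)=O\big(r_0+M\ln(R/r_0)\big).$$

Inserting these estimates in $t-t_M=\int(e^{X+Y+Z}-1)\,dt_M$ gives

$$t-t_M=\big[1+O(\epsilon)\big]\int_{r_0}^RV\,dr+O\Big(\epsilon r_0+\epsilon M\ln\frac R{r_0}\Big),$$

where $V=2U$ for type I and $V=U+M_{\rm DM}/r$ for type II. Extending the integral to $r=0$ changes it by at most $2\epsilon r_0$. Finally,

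$$\int_0^RU\,dr=RU(R)+\int_0^R\frac{M_{\rm DM}}r\,dr=4\pi k(P+J),$$

so $\int_0^RV\,dr=D(R)$. Adding the two legs gives (11). ∎

## Appendix B: Bounds on the Gravitational Deflection Angle of Light

This appendix proves Theorem 3. A dot denotes $nr\,d/dr$. Put

$$Q_r=4\pi r^2(\rho+p_r)\ge0,\qquad Q_t=8\pi r^2(\rho+p_t)\ge0 .$$

### The field equations

Equation (4) gives

$$r(1-nW)=3m+4\pi r^3p_r,\qquad\big[r(1-nW)\big]'=Q_t+Q_rW/n .$$

This is the identity of Yang and Lü [15] for their mass $m+\frac{4\pi}3r^3p_r$. Combining it with $\dot n=m/r-4\pi r^2\rho$ yields

$$\dot h=Wh,\qquad\dot n=n(n-W)-Q_r,\qquad\dot W=1+W^2-2nW-Q_t, \tag{B1}$$

$$8\pi r^2p_r=3n^2-2nW-1. \tag{B2}$$

### Monotonicity of $\mu$

Let $\bar n=(W+\sqrt{W^2+3})/3$, the positive root of $3\bar n^2-2\bar nW-1=0$. The function $a=\min\{n,\bar n\}$ is positive and locally Lipschitz. Differential inequalities involving $a$ hold almost everywhere and may be integrated.

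Since $a\le n$ and $W\ge0$, equation (B1) gives

$$\dot W\le1+W^2-2aW. \tag{B3}$$

Moreover,

$$\dot a\le a(a-W). \tag{B4}$$

Where $a=n$, this follows from (B1). Where $a=\bar n$, it follows from (B3) and the identities

$$\frac{d\bar n}{dW}=\frac{\bar n}{3\bar n-W}>0,\qquad1+W^2-2\bar nW=(3\bar n-W)(\bar n-W).$$

Inserting (B3) and (B4) in $3\dot z=-W\dot a-a\dot W$ gives

$$\dot z\ge-az. \tag{B5}$$

Because $z(r_c)=1/3$, this implies $z>0$. Also $z<1/3$ for $r>r_c$, since $aW>0$ there. The inequality $a\le\bar n$ is equivalent to

$$a^2\le1-2z. \tag{B6}$$

Using $1-3z=aW$, one finds

$$\frac{\dot\mu}\mu=W+\frac{1-3z}{z(1-2z)}\,\dot z\ \ge\ W\Big(1-\frac{a^2}{1-2z}\Big)\ \ge\ 0. \tag{B7}$$

At the photon sphere, $\mu=b_c/(3\sqrt3)$. If the total mass is finite, then up to terms $o(1/r)$ one has $W=1-2M_{\rm ADM}/r$ and $n=\bar n=1-M_{\rm ADM}/r$. Thus $rz\to M_{\rm ADM}$ and $\mu\to M_{\rm ADM}$.

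### The lower bound

Fix $b>b_c$ and put $z_0=z(r_0)$. By (13), the Schwarzschild ray with mass $\mu(r_0)$ and impact parameter $b$ has $\zeta=z_0$ and turning radius $\hat r=b\sqrt{1-2z_0}$.

Define a decreasing function $y$ on $[r_0,\infty)$ by $\dot y=-ay$ and $y(r_0)=1$. Put

$$G=a^2y^2\Big(\frac{h^2}{b^2}-1\Big),\qquad G_0=1-y^2-2z_0(1-y^3).$$

Equation (6) reads $d\Theta=-dy/\sqrt G$, and (B5) gives $z\ge z_0y$. By (B4),

$$
\begin{aligned}
\dot G&=2\Big(\frac{\dot a}a-a\Big)G+2W(G+a^2y^2)\\
&\le2a^2y^2W=2ay^2(1-3z)\\
&\le2ay^2(1-3z_0y)=\dot G_0 .
\end{aligned} \tag{B8}
$$

Both functions vanish at $r_0$, so $G\le G_0\le1-2z_0$.

It remains to compare the endpoints. The product $ry$ is nondecreasing because $a\le n$. Also

$$G=(ry)^2a^2\Big(\frac1{Ab^2}-\frac1{r^2}\Big),$$

and $a,A\to1$ at infinity. The bound $G\le1-2z_0$ therefore gives $\lim ry\le\hat r$, and so

$$r\,y(r)\le\hat r\qquad\text{for all }r\ge r_0. \tag{B9}$$

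If $R>\hat r$, then $R>r_0$ by (B9), and

$$\Theta(b,R)=\int_{y(R)}^1\frac{dy}{\sqrt G}\ \ge\ \int_{\hat r/R}^1\frac{dy}{\sqrt{G_0}}=\Theta_{\mu(r_0)}(b,R).$$

If $R\le\hat r$, the Schwarzschild angle is zero and the inequality is trivial. The second inequality in (a) follows from $\mu(r_0)\ge M_{\rm sh}$.

### The case of equality

Suppose that $\Theta=\Theta_{M_{\rm sh}}>0$. Then $\mu(r_0)=M_{\rm sh}$ and $Ry(R)=\hat r$.

The first equality and (B7) force $\dot z=-az$ on $(r_c,r_0)$. The second gives $ry=\hat r$ for $r\ge R$, so $G_0-G\to0$ at infinity. By (B8), $G_0-G$ is nondecreasing from zero, and hence it vanishes identically. This forces $z=z_0y$ on $(r_0,\infty)$.

Thus (B5) is an equality for all $r>r_c$, and so are (B3) and (B4). It follows that $a=n$ and $Q_t=Q_r=0$. By (4), $p_r$ is constant. By (B2), $r^2p_r\to0$ at infinity. Hence $p_r=\rho=p_t=0$, which completes (a).

### The upper bound

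Let $K\ge\mu(R)$. The claim is trivial unless $3\sqrt3K<b<h(R)$. At a point with $b\le h\le h(R)$, define $\zeta\in(0,1/3)$ by $\zeta\sqrt{1-2\zeta}=K/h$. Since $\mu\le K$ there, $z\le\zeta$.

The function $(1-3z)/\sqrt{1-2z}$ decreases on $[0,1/3]$. By (B6),

$$W=\frac{1-3z}a\ \ge\ \frac{1-3z}{\sqrt{1-2z}}\ \ge\ \frac{1-3\zeta}{\sqrt{1-2\zeta}}=W_K(h). \tag{B10}$$

The condition $K\ge\frac R2[1-A(R)]$ gives $h(R)\le h_K(R)$. In the $h$ integral of (6), both the integrand and the range are therefore bounded by their Schwarzschild counterparts. This proves (b).

### The deflection angle and the shadow

Letting $R\to\infty$ in (a) gives the lower bound in (14). For the upper bound, apply (B10) with $K=M_{\rm ADM}$. Both $h$ integrals now extend to infinity, so no endpoint condition is needed.

Finally, (B9) at $r=r_0$ reads $r_0\le b\sqrt{1-2z_0}$. Letting $r_0\downarrow r_c$ gives $r_c\le b_c/\sqrt3$. Monotonicity of $\mu$ gives $b_c\le3\sqrt3M_{\rm ADM}$. This proves (c). ∎
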